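\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
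\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}

\title{Toric Mirror Symmetry by Extension of Scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the equivariant coherent-constructible correspondence over the sphere spectrum, a theorem of Bai and Hu, including the symmetric monoidal structure and the description of the image by singular support. The costalks at lattice points of the dualizing sheaf of a dual cone form the coordinate ring of the associated toric chart, and the correspondence is extension of scalars along the resulting map of algebras. The image is found by sliding a cone through finitely many positions. The proof applies to every smooth complete fan, projective or not.
\end{abstract}

\tableofcontents

\section{Introduction}

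The functions on an affine toric variety have a basis indexed by the lattice points of a cone. Morelli \cite{Mor} developed this kind of bookkeeping into a description of equivariant K-theory by polyhedral functions on a real vector space. Following him and Bondal \cite{Bon}, Fang, Liu, Treumann and Zaslow \cite{FLTZ} replaced the functions by sheaves. They identified equivariant perfect complexes on a complete toric variety with compactly supported constructible sheaves satisfying a singular support condition.

Bai and Hu \cite{BH} proved a version of this correspondence over the sphere spectrum $\Sph$. It concerns all quasi-coherent sheaves, and it matches tensor product with convolution as symmetric monoidal structures. This note gives a shorter proof of their theorem.

\subsection{What is proved in this note?}

Let $N$ be a lattice of rank $n$ with dual $M$, and put $V=M_\RR$. A fan $\Sigma$ in $N_\RR$ determines a flat toric scheme $X_\Sigma$ over $\Sph$, with an action of $\TT=\Spec\Sph[M]$. It also determines the stratification $\mathcal S_\Sigma$ of $V$ cut out by the hyperplanes $m+\rho^\perp$, for $m\in M$ and $\rho$ a ray of $\Sigma$, and the conic Lagrangian\footnote{The displayed definition in \cite{BH} has $\sigma^\vee$ in place of $\sigma^\perp$. This is a misprint: that union is all of $T^*V$, and the proofs there use $\sigma^\perp$, as does \cite{FLTZ}.}
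\[
\Lambda_\Sigma=\bigcup_{m\in M,\ \sigma\in\Sigma}(m+\sigma^\perp)\times(-\sigma)\ \subseteq\ V\times N_\RR=T^*V .
\]

\begin{mainthm}\label{main}
Let $\Sigma$ be a smooth complete fan. There is a fully faithful, colimit-preserving, symmetric monoidal functor
\[
\kappa\colon\bigl(\QCoh([X_\Sigma/\TT]),\otimes\bigr)\longrightarrow\bigl(\Shv(V;\Sp),*\bigr),
\]
where $*$ is convolution. Its essential image is the category $\Shv_{\Lambda_\Sigma}(V;\Sp)$ of $\mathcal S_\Sigma$-constructible sheaves, with arbitrary stalks, whose singular support lies in $\Lambda_\Sigma$.
\end{mainthm}

\begin{proof}
The functor is built in Construction \ref{kappa}. It is fully faithful by Proposition \ref{ff}, and its image is determined in Theorem \ref{image}.
\end{proof}

Projective fans are complete, so this contains the main theorem of \cite{BH}.

\subsection{Sources and simplifications}

\begin{rem}[Strategy]
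Let $\omega_\sigma$ be the dualizing sheaf of the interior of $\sigma^\vee$, extended by zero. Its costalk at a point is $\Sph$ if the point lies in $\sigma^\vee$, and zero otherwise. Taking costalks at all lattice points is right adjoint to a symmetric monoidal functor $i_!$ from $M$-graded spectra to sheaves. This gives an equivalence of graded $\mathbb E_\infty$-rings
\[
\Sph[\sigma^\vee\cap M]\simeq i^!\omega_\sigma .
\]
On the chart of $\sigma$, we define $\kappa$ as extension of scalars along the adjoint map. It is then symmetric monoidal by construction, and the displayed equivalence is its full faithfulness on generators.

For the image, suppose that $G\in\Shv_{\Lambda_\Sigma}$ has no sections over any lattice translate of an open dual cone. Sliding the cone shows that it has no sections over any real translate. Every skyscraper sheaf is a finite limit of real translates of the $\omega_\sigma$, so the costalks of $G$ vanish and $G=0$.
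\end{rem}

\begin{rem}[Ideas taken from the literature]
The sheaves $\omega_\sigma$, their singular support, and the resolution of the skyscraper in Proposition \ref{unit} come from \cite{FLTZ}. Kuwagaki and Zhang \cite{KZ} prove the resolution without projectivity, and our proof of it is the classical computation of $H^*(X_\Sigma,\mathcal O)$ \cite[Section 3.5]{Ful}. Gluing along the $\omega_\sigma$ as idempotent algebras is taken from \cite{BH}, with precursors in \cite{Kuw,Vai}. Proposition \ref{graded} is well known; the cases $B\mathbb G_m$ and $[\mathbb A^1/\mathbb G_m]$ are in \cite{Mou}. Graded modules also serve as charts in the Novikov version of the correspondence \cite{Vai,KZ}. Determining the image by deforming a polyhedron to an integral position, and then showing that an orthogonal complement vanishes, is the method of Zhou \cite{Zho}, which \cite{BH} follows. Lemma \ref{local} is an instance of the Fourier-Sato calculus of \cite[Section 3.7]{KS}. All of these ingredients are proved below.
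\end{rem}

\begin{rem}[Comparison with other proofs]
The only earlier proof we know of the statement over $\Sph$, with its monoidal structure, is that of \cite{BH}. We shorten it in three places.
\begin{enumerate}
\item There, $\kappa$ passes through a combinatorial category, and the two comparison functors require an unstable model of $\QCoh$ and a lax monoidal relative homology functor. Here one adjunction replaces all of this.
\item There, full faithfulness uses exodromy and coordinates on a smooth cone. Here it follows from the costalk computation.
\item There, the image is found using twisted polytopes, invertibility of a moment polytope, Fourier-Sato inversion and the non-characteristic deformation lemma. Here we test costalks against cones, and need only base change and a finite chain of restriction maps.
\end{enumerate}
Over a discrete ring, the shortest proof we know is Shende's \cite{She}. It relies on the involutivity theorem, on $1$-affineness, and on the invariance of sheaf categories under deformation of Weinstein pairs, and it does not construct the monoidal structure. We use no theorem of microlocal sheaf theory.
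\end{rem}

\subsection{Conventions}

Category means $\infty$-category, $\map$ is the mapping spectrum, and $\Shv(X)$ means $\Shv(X;\Sp)$. A family of objects \emph{generates} the smallest stable subcategory that contains it and is closed under colimits.

\begin{notation}[Fans]
The fan $\Sigma$ is finite and complete, and is ordered by inclusion. Smoothness is not used before Proposition \ref{slide}. For $\sigma\in\Sigma$ we write $\sigma^\circ$ for its relative interior, $U_\sigma$ for the interior of $\sigma^\vee$, and $S_\sigma=\sigma^\vee\cap M$. We use two facts from \cite[Section 1.2]{Ful}. First, $\sigma^\vee+\tau^\vee=(\sigma\cap\tau)^\vee$. Second, if $\tau$ is a face of $\sigma$, then $\tau^\vee=\sigma^\vee-\RR_{\ge0}u$ for some $u\in S_\sigma$.
\end{notation}

\begin{rec}[Sheaves]\label{sheaves}
We use the six operations on locally compact Hausdorff spaces, with base change, the projection formula and the open-closed fiber sequences \cite{Vol}. On a manifold, equivalences are detected on stalks. For $Q$ locally closed, $F_Q$ is the extension by zero of $F|_Q$, and $\Gamma(Q,F)$ and $\Gamma_c(Q,F)$ refer to $F|_Q$. A spectrum $E$ also denotes the constant sheaf.
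\begin{enumerate}
\item The spectrum $\Gamma(Q,E)$ is a homotopy invariant of $Q$. In particular it is $E$ when $Q$ is convex and nonempty.
\item Let $U\subseteq\RR^d$ be convex, open and nonempty. Locally constant sheaves on $U$ are constant, the dualizing sheaf $\omega_U$ is $\Sph[d]$, and the trace $\Gamma_c(U,\omega_U)\to\Sph$ is an equivalence. Hence $\Gamma_c(U,E)\simeq E[-d]$, and an inclusion of two such sets induces an equivalence on $\Gamma_c(-,E)$.
\item If a closed half-space $H$ does not contain such a $U$, then $\Gamma_c(U\cap H,E)=0$. This is (2) applied to $U\setminus H\subseteq U$.
\end{enumerate}
\end{rec}

\begin{rec}[Convolution]\label{convolution}
The assignment $X\mapsto\Shv(X)$, $f\mapsto f_!$ is lax symmetric monoidal. On a locally compact abelian group this defines the convolution $F*G=+_!(F\boxtimes G)$, and it makes $f_!$ symmetric monoidal for every homomorphism $f$. Let $\delta_x=x_!\Sph$ be the skyscraper at $x$. Then $x\mapsto\delta_x$ is a symmetric monoidal functor on the underlying discrete group, naturally in the group. Indeed, $\mathrm{Hom}(\mathrm{pt},-)$ is the unit for Day convolution, and hence is the initial lax symmetric monoidal functor to spaces \cite[Section 2.2.6]{HA}.
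\end{rec}

\begin{rec}[Higher algebra]\label{algebra}
Let $\mathcal C$ be a presentably symmetric monoidal stable category.
\begin{enumerate}
\item The symmetric monoidal category $\Mod_R(\mathcal C)$ is functorial in the pair $(\mathcal C,R)$, where $R\in\CAlg(\mathcal C)$, by extension of scalars \cite[Section 4.8.5]{HA}. A symmetric monoidal left adjoint induces an adjunction on commutative algebras \cite[Section 7.3.2]{HA}.
\item Call $e\colon\mathbf 1\to R$ \emph{idempotent} if $e\otimes R$ is an equivalence. The forgetful functor from commutative algebras with idempotent unit to idempotent objects under $\mathbf 1$ is an equivalence. For such an algebra, $\Mod_R(\mathcal C)\to\mathcal C$ is fully faithful \cite[Propositions 4.8.2.9 and 4.8.2.10]{HA}.
\item If $R\in\CAlg(\mathcal C)$ generates $\mathcal C$ as a thick tensor ideal, for example if $\mathbf 1$ is a retract of $R$ in $\mathcal C$, then $\mathcal C\simeq\lim_{[k]\in\Delta}\Mod_{R^{\otimes(k+1)}}(\mathcal C)$ \cite[Proposition 3.22]{Mat}.
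\end{enumerate}
\end{rec}

\section{Toric geometry}

In this section we express the coherent side in terms of graded modules. We then give a criterion for recognizing the diagram of graded coordinate rings.

\subsection{Quasi-coherent sheaves as graded modules}

The torus acts on $X_\sigma=\Spec\Sph[S_\sigma]$ through the coaction $S_\sigma\to S_\sigma\times M$, $s\mapsto(s,s)$. By definition, $[X_\Sigma/\TT]$ is the colimit over $\sigma\in\Sigma$ of the realizations of the action diagrams $X_\sigma\times\TT^\bullet$. Since $\QCoh$ sends colimits of stacks to limits \cite[Section 6.2]{SAG}, we have symmetric monoidal equivalences
\[
\QCoh([X_\Sigma/\TT])\simeq\lim_{\sigma\in\Sigma^\op}\QCoh([X_\sigma/\TT]),\qquad
\QCoh([X_\sigma/\TT])\simeq\lim_{[k]\in\Delta}\Mod_{\Sph[S_\sigma\times M^k]}(\Sp).
\]

Let $\Sp^M=\Fun(M,\Sp)$ with Day convolution, and write $E(m)$ for $E$ with its grading shifted by $m$. A commutative monoid $P$ with a homomorphism to $M$ has a graded monoid algebra $\Sph[P]\in\CAlg(\Sp^M)$. Let $A_\sigma$ and $B$ be the graded monoid algebras of $S_\sigma$ and $M$.

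\begin{prop}\label{graded}
There are symmetric monoidal equivalences $\QCoh([X_\sigma/\TT])\simeq\Mod_{A_\sigma}(\Sp^M)$, natural in $\sigma\in\Sigma^\op$.
\end{prop}

\begin{proof}
The unit of $\Sp^M$ is the degree zero summand of $B$. So Recollection \ref{algebra}(3) applies to the $A_\sigma$-algebra $A_\sigma\otimes B$, and gives
\[
\Mod_{A_\sigma}(\Sp^M)\simeq\lim_{[k]\in\Delta}\Mod_{\Sph[P^k]}(\Sp^M),\qquad P^k=S_\sigma\times M^{k+1}.
\]
Here $P^k$ is graded by the sum of all its coordinates. In the factor $M^{k+1}$, cofaces insert a zero and codegeneracies add adjacent entries.

Let $P^k_0\subseteq P^k$ be the submonoid of degree zero. Since $P^k$ has an invertible element in each degree, the generators $\Sph[P^k](m)$ of the module category are all equivalent. Thus $\Sph[P^k]$ is a compact generator with endomorphism ring $\Sph[P^k_0]$, and extension of scalars
\[
\Mod_{\Sph[P_0^k]}(\Sp)\longrightarrow\Mod_{\Sph[P^k]}(\Sp^M)
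\]
is an equivalence. Finally, with $u_0=s$ and $u_{k+1}=0$, the formula
\[
(s,u_1,\dots,u_k)\longmapsto(s;\,u_1-u_0,\ \dots,\ u_{k+1}-u_k)
\]
defines an isomorphism $S_\sigma\times M^k\cong P^k_0$. In the coordinates $u_j$, cofaces repeat an entry and codegeneracies delete one. This is the cosimplicial monoid of the action diagram. Each step is natural in $S_\sigma$.
\end{proof}

\subsection{Recognizing the coordinate rings}

\begin{defn}
Let $P\subseteq M$ be a submonoid. A map $A\to B$ in $\CAlg(\Sp^M)$ is a \emph{$P$-truncation} if it is an equivalence in the degrees belonging to $P$, and $A$ vanishes in all other degrees.
\end{defn}

\begin{lem}\label{truncation}
Let $\sigma\mapsto A'_\sigma$ be a diagram $\Sigma^\op\to\CAlg(\Sp^M)_{/B}$ in which each $A'_\sigma$ is an $S_\sigma$-truncation. Then it is equivalent to the diagram $\sigma\mapsto A_\sigma$.
\end{lem}

\begin{proof}
Let $A$ be a $P$-truncation and $A'$ a $P'$-truncation. Extension by zero $\Sp^P\to\Sp^M$ is symmetric monoidal, and its right adjoint, restriction to $P$, inverts $A\to B$. If $P'\subseteq P$, then $A'$ comes from $\CAlg(\Sp^P)$, so $\Map(A',A)\simeq\Map(A',B)$. The space of maps $A'\to A$ over $B$ is therefore contractible. If $P'\not\subseteq P$ it is empty, since the identity of $\Sph$ does not factor through $0$. Hence the truncations form a category equivalent to the poset of submonoids of $M$, and the two diagrams agree in this poset.
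\end{proof}

\section{Constructible sheaves}

The goal of this section is to construct $\kappa$ and prove that it is fully faithful. We begin with a lemma on polyhedral sheaves. We then study the algebras $\omega_\sigma$ and compare them with the $A_\sigma$.

\subsection{Polyhedral sheaves and their costalks}

An \emph{arrangement} is a locally finite set of affine hyperplanes in $V$. It divides $V$ into relatively open convex \emph{cells}. A sheaf is \emph{constructible} for the arrangement if it is locally constant, hence constant, on every cell. These sheaves form a stable subcategory closed under colimits.

A \emph{small ball} at $y$ is an open ball $D$ centered at $y$ that meets only those hyperplanes which contain $y$. If a closed cell $\overline C$ meets $D$, then it contains $y$ and agrees in $D$ with a cone with vertex $y$. The \emph{costalk} of $F$ at $y$ is $y^!F=\map(\delta_y,F)$.

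\begin{lem}\label{poly}
Let $F$ be constructible for an arrangement.
\begin{enumerate}
\item $F$ is obtained by finitely many extensions from sheaves $\bigoplus_C(E^C)_{\overline C}$, where $C$ runs over the cells and the $E^C$ are spectra.
\item If $Q'\subseteq Q$ are locally closed convex sets that meet the same closed cells, then $\Gamma(Q,F)\to\Gamma(Q',F)$ is an equivalence.
\item For a small ball $D$ at $y$, the map $y^!F\to\Gamma_c(D,F)$ is an equivalence. In particular, $y^!$ preserves colimits of sheaves constructible for the arrangement.
\item If all costalks of $F$ vanish, then $F=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The sums in (1) are locally finite. They are therefore also products, and remain so after restriction to any subset.

(1) Suppose $F$ vanishes on cells of dimension greater than $d$. For a cell $j\colon C\to V$ on which $F$ has value $E^C$, we have $j_*j^*F=(E^C)_{\overline C}$, because balls meet $C$ in convex sets. The resulting map $F\to\prod_{\dim C=d}(E^C)_{\overline C}$ has a constructible fiber, which vanishes on cells of dimension at least $d$. Conclude by induction on $d$.

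(2) By (1) we may assume $F=\bigoplus_C(E^C)_{\overline C}$. Then $\Gamma(Q,F)$ is the product of those $E^C$ for which the convex set $Q\cap\overline C$ is nonempty, and likewise for $Q'$.

(3) Only finitely many closed cells meet $D$, so by (1) we may assume $F=E_{\overline C}$. Put $K=\overline C\cap D$. The map is the colimit, over closed balls $D'\subset D$ centered at $y$, of the maps from sections supported at $y$ to sections supported in $D'$. These are equivalences, because $K\setminus D'\to K\setminus\{y\}$ is a homotopy equivalence.

(4) If $F\ne0$, choose a cell $C$ of largest dimension on which $F$ has a nonzero value $E$. On a small ball $D$ at a point $y\in C$, the sheaf $F$ is $E_{C\cap D}$. By (3), $y^!F\simeq E[-\dim C]\neq0$.
\end{proof}

\subsection{Gluing along dual cones}

Let $p\colon V\to\mathrm{pt}$ be the projection. Since $p_!$ is symmetric monoidal, $\omega_V=p^!\Sph$ is a commutative algebra for convolution. Its unit $\delta_0\to\omega_V$ is adjoint to $p_!\delta_0\simeq\Sph$. For $\sigma\in\Sigma$ and $x\in V$, put
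\[
\omega_\sigma=(\omega_V)_{U_\sigma},\qquad \omega_{x,\sigma}=\delta_x*\omega_\sigma\simeq\Sph_{x+U_\sigma}[n].
\]
The $\omega_\sigma$ form a diagram on $\Sigma^\op$ whose value at the zero cone is $\omega_V$. For $m\in M$, the sheaf $\omega_{m,\sigma}$ is $\mathcal S_\Sigma$-constructible.

A small ball at $y$ meets $U_\sigma$ in a convex open set, which is nonempty exactly when $y\in\sigma^\vee$. So Lemma \ref{poly}(3) and Recollection \ref{sheaves}(2) give
\begin{equation}\label{costalk}
y^!\omega_\sigma\xrightarrow{\ \simeq\ }y^!\omega_V=\Sph\quad\text{if }y\in\sigma^\vee,
\qquad\qquad y^!\omega_\sigma=0\quad\text{if }y\notin\sigma^\vee .
\end{equation}
Taking $y=0$, we see that $\delta_0\to\omega_V$ lifts uniquely to a compatible family of maps $\delta_0\to\omega_\sigma$.

\begin{lem}\label{idempotent}
The maps $\delta_0\to\omega_\sigma$ are idempotent, and $\omega_\sigma*\omega_\tau\simeq\omega_{\sigma\cap\tau}$ over $\omega_V$. In particular, $\sigma\mapsto\omega_\sigma$ is a diagram of commutative algebras over $\omega_V$.
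\end{lem}

\begin{proof}
Every stalk of $G*\omega_V$ is $\Gamma_c(V,G)[n]$, naturally in $G$. As $\delta_0\to\omega_V$ is an equivalence on $\Gamma_c$, the map $\delta_0*\omega_V\to\omega_V*\omega_V$ is an equivalence.

On the stalk at $z$, the map $\omega_\sigma*\omega_\tau\to\omega_V*\omega_V\simeq\omega_V$ is
\[
\Gamma_c\bigl(U_\sigma\cap(z-U_\tau),\Sph[2n]\bigr)\longrightarrow\Gamma_c(V,\Sph[2n]).
\]
This is an equivalence if $z\in U_\sigma+U_\tau=U_{\sigma\cap\tau}$, and otherwise its source is zero. Hence $\omega_\sigma*\omega_\tau\simeq\omega_{\sigma\cap\tau}$. The map $\delta_0*\omega_\sigma\to\omega_\sigma*\omega_\sigma$ is thus obtained by applying $(-)_{U_\sigma}$ to the equivalence $\delta_0*\omega_V\to\omega_V*\omega_V$. The last assertion follows from Recollection \ref{algebra}(2).
\end{proof}

\begin{prop}\label{unit}
The map $\delta_0\to\lim_{\sigma\in\Sigma^\op}\omega_\sigma$ is an equivalence.
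\end{prop}

\begin{proof}
For an upward closed subset $I\subseteq\Sigma$, let $e_I\colon\Sigma^\op\to\Sp$ be the right Kan extension of the constant diagram $\Sph$ on $I^\op$. It is $\Sph$ on $I$ and zero elsewhere. If $I$ has a least element, then $I$ is contractible, so $\Sph\to\lim e_I$ is an equivalence.

The limit in the statement is finite, so by Lemma \ref{poly}(4) it suffices to compare costalks. By \eqref{costalk}, the diagram $\sigma\mapsto y^!\omega_\sigma$ is the fiber of $e_\Sigma\to e_{I(y)}$, where $I(y)=\{\sigma:y\notin\sigma^\vee\}$. For $y=0$ it is constant with value $0^!\delta_0$, and so has the required limit.

For $y\ne0$ we must show that $\Sph\to\lim e_{I(y)}$ is an equivalence. On the open half-space $H=\{\xi\in N_\RR:\langle y,\xi\rangle<0\}$, consider the map of sheaves
\[
\Sph\longrightarrow\lim_{\sigma\in\Sigma^\op}\Sph_{\sigma\cap H}.
\]
It is an equivalence on the stalk at each $\xi$, because by completeness there is a least cone containing $\xi$. The set $\sigma\cap H$ is convex, and it is nonempty exactly when $\sigma\in I(y)$. So taking global sections gives $\Sph\simeq\lim e_{I(y)}$.
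\end{proof}

\begin{cor}\label{glue}
The symmetric monoidal functor
\[
\Shv(V)\longrightarrow\lim_{\sigma\in\Sigma^\op}\Mod_{\omega_\sigma}(\Shv(V)),\qquad F\longmapsto(F*\omega_\sigma)_\sigma,
\]
is an equivalence, with inverse $(F_\sigma)\mapsto\lim_\sigma F_\sigma$.
\end{cor}

\begin{proof}
The second functor is right adjoint to the first. Convolution commutes with finite limits, so the unit is an equivalence by Proposition \ref{unit}. By Lemma \ref{idempotent}, the counit at $\tau$ is the projection $\lim_\sigma F_{\sigma\cap\tau}\to F_\tau$. The functor $\sigma\mapsto\sigma\cap\tau$ from $\Sigma^\op$ to $\{\text{faces of }\tau\}^\op$ is left adjoint to the inclusion, so precomposing with it does not change limits. Its target has the initial object $\tau$, so the counit is an equivalence.
\end{proof}

\subsection{Quasi-coherent versus constructible}

By Recollection \ref{convolution} and the universal property of Day convolution, $m\mapsto\delta_m$ extends to a colimit-preserving symmetric monoidal functor
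\[
i_!\colon\Sp^M\longrightarrow\Shv(V),
\]
and $p_!i_!$ is the symmetric monoidal functor $E\mapsto\bigoplus_mE_m$. The right adjoint of $i_!$ is given by $(i^!F)_m=m^!F$.

\begin{prop}\label{ring}
There is an equivalence $A_\sigma\simeq i^!\omega_\sigma$ of diagrams $\Sigma^\op\to\CAlg(\Sp^M)$.
\end{prop}

\begin{proof}
The augmentation $p_!i_!B=\Sph[M]\to\Sph$ is adjoint to a map of algebras $B\to i^!p^!\Sph=i^!\omega_V$. In each degree this is the identity of $\Sph$, so it is an equivalence. By \eqref{costalk}, the map $i^!\omega_\sigma\to i^!\omega_V\simeq B$ is an $S_\sigma$-truncation. Apply Lemma \ref{truncation}.
\end{proof}

\begin{construction}[The functor $\kappa$]\label{kappa}
By adjunction we obtain maps of algebras $i_!A_\sigma\to\omega_\sigma$, natural in $\sigma$. Extension of scalars gives colimit-preserving symmetric monoidal functors
\[
\kappa_\sigma\colon\Mod_{A_\sigma}(\Sp^M)\longrightarrow\Mod_{\omega_\sigma}(\Shv(V)),\qquad E\longmapsto i_!E*_{i_!A_\sigma}\omega_\sigma ,
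\]
again natural in $\sigma$, with $\kappa_\sigma(A_\sigma(m))=\omega_{m,\sigma}$. Using Proposition \ref{graded} and Corollary \ref{glue}, we define $\kappa$ as their limit:
\[
\QCoh([X_\Sigma/\TT])\simeq\lim_{\Sigma^\op}\Mod_{A_\sigma}(\Sp^M)\longrightarrow\lim_{\Sigma^\op}\Mod_{\omega_\sigma}(\Shv(V))\simeq\Shv(V).
\]
It is symmetric monoidal and preserves colimits.
\end{construction}

\begin{prop}\label{ff}
The functor $\kappa$ is fully faithful. Its image is the subcategory generated by the sheaves $\omega_{m,\sigma}$ with $m\in M$ and $\sigma\in\Sigma$.
\end{prop}

\begin{proof}
The right adjoint of $\kappa_\sigma$ is $i^!$. The unit $E\to i^!\kappa_\sigma E$ is an equivalence for $E=A_\sigma$ by Proposition \ref{ring}, and hence, by translation, for every $A_\sigma(m)$. These modules generate the source. It follows that $\kappa_\sigma$ takes values in $\mathcal S_\Sigma$-constructible sheaves, so $i^!\kappa_\sigma$ preserves colimits by Lemma \ref{poly}(3). The unit is therefore an equivalence for all $E$. Thus each $\kappa_\sigma$ is fully faithful, with image generated by the $\omega_{m,\sigma}$.

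Passing to the limit, $\kappa$ is fully faithful, and $F$ lies in $\im(\kappa)$ if and only if $F*\omega_\sigma\in\im(\kappa_\sigma)$ for all $\sigma$. Such an $F$ is a finite limit of the $F*\omega_\sigma$, so it lies in the stated subcategory.

For the converse, by Lemma \ref{idempotent} it is enough to show that $\omega_{m,\tau}\in\im(\kappa_\sigma)$ whenever $\tau$ is a face of $\sigma$. Write $\tau^\vee=\sigma^\vee-\RR_{\ge0}u$ with $u\in S_\sigma$. Then $U_\tau$ is the increasing union of the sets $U_\sigma-ku$ for $k\in\mathbb N$, so $\omega_{m,\tau}\simeq\operatorname{colim}_k\omega_{m-ku,\sigma}$.
\end{proof}

\section{Singular support}

It remains to identify $\im(\kappa)$ with $\Shv_{\Lambda_\Sigma}(V)$. We first unwind the definition of singular support and extract one local vanishing statement from it. We then use that statement to slide cones.

\subsection{The local condition}

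\begin{defn}
Let $F$ be constructible for an arrangement. For $(y,\xi)\in V\times N_\RR$ and a small ball $D$ at $y$, put
\[
\mu_{y,\xi}(F)=\Gamma_c\bigl(\{z\in D:\langle z-y,\xi\rangle\le0\},F\bigr).
\]
The fiber over $y$ of the \emph{singular support} of $F$ is the closure of $\{\xi:\mu_{y,\xi}(F)\neq0\}$.
\end{defn}

This is the definition in \cite{BH}. Indeed, a radial homeomorphism $D\cong V$ turns $F|_D$ into a conic sheaf, and by base change $\mu_{y,\xi}(F)$ is the stalk at $\xi$ of its Fourier-Sato transform. It does not depend on $D$, since by Lemma \ref{poly}(3) it is the costalk at $y$ of $F_{\{z:\langle z-y,\xi\rangle\le0\}}$.

The fibers of $\Lambda_\Sigma$ are closed. So an $\mathcal S_\Sigma$-constructible sheaf $F$ lies in $\Shv_{\Lambda_\Sigma}(V)$ exactly when $\mu_{y,\xi}(F)=0$ for all $(y,\xi)\notin\Lambda_\Sigma$. In particular, $\Shv_{\Lambda_\Sigma}(V)$ is stable and closed under colimits.

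\begin{lem}\label{easy}
We have $\im(\kappa)\subseteq\Shv_{\Lambda_\Sigma}(V)$.
\end{lem}

\begin{proof}
By Proposition \ref{ff} it suffices to treat $\omega_{m,\sigma}$. Suppose $\mu_{y,\xi}(\omega_{m,\sigma})\ne0$. Then $y\in m+\sigma^\vee$, and in a small ball $D$ at $y$ the set $m+U_\sigma$ agrees with $y+U_\tau$, where $\tau$ is the face $\sigma\cap(y-m)^\perp$. By Recollection \ref{sheaves}(3), the inequality $\langle z-y,\xi\rangle\le0$ holds on all of $D\cap(y+U_\tau)$. Hence $\xi\in-\tau$. As $y\in m+\tau^\perp$, we get $(y,\xi)\in\Lambda_\Sigma$.
\end{proof}

\begin{lem}\label{local}
Let $F\in\Shv_{\Lambda_\Sigma}(V)$, $\tau\in\Sigma$ and $y\notin M+\tau^\perp$. For a small ball $D$ at $y$,
\[
\Gamma_c\bigl(D\cap(y+\tau^\vee),F\bigr)=0 .
\]
\end{lem}

\begin{proof}
Pull $F$ back to
\[
W=\{(z,\eta)\in D\times\tau^\circ:\langle z-y,\eta\rangle\ge0\}.
\]
We compute $\Gamma_c(W,F)$ by base change along each of the two projections.

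The fiber over $\eta\in\tau^\circ$ contributes $\mu_{y,-\eta}(F)$. Any cone $\sigma\in\Sigma$ containing $\eta$ contains $\tau$, and so $y\notin M+\sigma^\perp$. Hence $(y,-\eta)\notin\Lambda_\Sigma$ for all $\eta$, and $\Gamma_c(W,F)=0$.

The fiber over $z\in D$ is all of $\tau^\circ$ if $z\in y+\tau^\vee$. Otherwise it is the intersection of $\tau^\circ$ with a closed half-space not containing it, and contributes zero by Recollection \ref{sheaves}(3). So we may replace $W$ by its closed subset $(D\cap(y+\tau^\vee))\times\tau^\circ$. This gives
\[
\Gamma_c(W,F)\simeq\Gamma_c\bigl(D\cap(y+\tau^\vee),F\bigr)[-\dim\tau].\qedhere
\]
\end{proof}

\subsection{Sliding a cone}

Fix $F\in\Shv_{\Lambda_\Sigma}(V)$ and $\sigma\in\Sigma$, and let $v_1,\dots,v_k\in N$ be the primitive generators of the rays of $\sigma$. We first show that the boundary of a translate of $\sigma^\vee$ in non-integral position can be removed without changing the sections of $F$.

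\begin{lem}\label{boundary}
If none of the numbers $\langle x,v_l\rangle$ is an integer, then $\Gamma(x+\sigma^\vee,F)\to\Gamma(x+U_\sigma,F)$ is an equivalence.
\end{lem}

\begin{proof}
Put $Z=x+\sigma^\vee$ and $U=x+U_\sigma$, with inclusion $j\colon U\to V$. It suffices to show that the fiber $K$ of $F_Z\to j_*j^*F$ is zero.

Add the hyperplanes $x+v_l^\perp$ to the arrangement. For a cell $C$ of the new arrangement, $j_*j^*E_{\overline C}$ is $E_{\overline C}$ if $C\subseteq U$, because balls meet $\overline C\cap U$ in convex sets, and it is zero otherwise. By Lemma \ref{poly}(1), $K$ is constructible. It vanishes outside $\partial Z$, so by Lemma \ref{poly}(4) we need only compute its costalks at points $y\in\partial Z$.

In a small ball $D$ at $y$, the set $Z$ agrees with $y+\tau^\vee$, where $\tau=\sigma\cap(y-x)^\perp$ is a nonzero face of $\sigma$. Since $y^!j_*=0$, Lemma \ref{poly}(3) gives
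\[
y^!K\simeq y^!F_Z\simeq\Gamma_c\bigl(D\cap(y+\tau^\vee),F\bigr).
\]
Some $v_l$ lies in $\tau$, and for it $\langle y,v_l\rangle=\langle x,v_l\rangle\notin\ZZ$. Thus $y\notin M+\tau^\perp$, and $y^!K=0$ by Lemma \ref{local}.
\end{proof}

\begin{prop}\label{slide}
Suppose that $\sigma$ is smooth. For every $x\in V$ there is an $m\in M$ such that
\[
\Gamma(x+U_\sigma,F)\simeq\Gamma(m+U_\sigma,F).
\]
\end{prop}

\begin{proof}
We may assume $\sigma\ne0$. The $v_l$ are part of a basis of $N$, so we can choose $m\in M$ and $b\in V$ with
\[
\langle m,v_l\rangle\le\langle x,v_l\rangle<\langle b,v_l\rangle<\langle m,v_l\rangle+1\qquad\text{for all }l.
\]
It suffices to prove $\Gamma(a+U_\sigma,F)\simeq\Gamma(b+U_\sigma,F)$ for both $a=m$ and $a=x$. Put
\[
a_t=a+t(b-a),\qquad U_t=a_t+U_\sigma,\qquad Z_t=a_t+\sigma^\vee .
\]
Then $Z_{t'}\subseteq U_t$ for $t<t'$, and no $\langle a_t,v_l\rangle$ is an integer for $0<t\le1$.

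The rays of $\Sigma$ span $N_\RR$. So the closed cells of $\mathcal S_\Sigma$ are rational polytopes, and they fall into finitely many $M$-orbits. For a cell $C$ put
\[
t_C=\max_{z\in\overline C}\ \min_l\ \frac{\langle z-a,v_l\rangle}{\langle b-a,v_l\rangle}.
\]
Then $\overline C$ meets $Z_t$ if and only if $t\le t_C$, and it meets $U_t$ if and only if $t<t_C$.

The $t_C$ take only finitely many values in $[0,1]$. Indeed, $t_C$ is the time at which $a_t$ leaves the rational polyhedron $\overline C-\sigma^\vee$, so at that time $a_t$ crosses one of its facet hyperplanes transversally. As $C$ varies, these rational hyperplanes fall into finitely many $M$-orbits, and hence form a locally finite family.

Choose a partition $0=t_0<\dots<t_r=1$ that contains all these values. For consecutive points $t<t'$ of the partition, $U_t$ and $Z_{t'}$ meet the same closed cells. Lemma \ref{poly}(2) and Lemma \ref{boundary} therefore give
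\[
\Gamma(U_t,F)\xrightarrow{\ \simeq\ }\Gamma(Z_{t'},F)\xrightarrow{\ \simeq\ }\Gamma(U_{t'},F).
\]
Composing these equivalences finishes the proof.
\end{proof}

\subsection{The image of \texorpdfstring{$\kappa$}{kappa}}

\begin{thm}\label{image}
If $\Sigma$ is smooth and complete, then $\im(\kappa)=\Shv_{\Lambda_\Sigma}(V)$.
\end{thm}

\begin{proof}
One inclusion is Lemma \ref{easy}. For the other, let $F\in\Shv_{\Lambda_\Sigma}(V)$, let $\kappa^R$ be the right adjoint of $\kappa$, and let $G$ be the cofiber of $\kappa\kappa^RF\to F$. Then $G\in\Shv_{\Lambda_\Sigma}(V)$ by Lemma \ref{easy}, and $\kappa^RG=0$ because $\kappa$ is fully faithful. By Proposition \ref{ff}, the spectrum
\[
\map(\omega_{x,\sigma},G)\simeq\Gamma(x+U_\sigma,G)[-n]
\]
vanishes for all $\sigma\in\Sigma$ and all $x\in M$. By Proposition \ref{slide} it then vanishes for all $x\in V$. Proposition \ref{unit}, translated by $x$, writes $\delta_x$ as a finite limit of the $\omega_{x,\sigma}$. Hence $x^!G=\map(\delta_x,G)=0$ for every $x$, and $G=0$ by Lemma \ref{poly}(4). Thus $F\simeq\kappa\kappa^RF$.
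\end{proof}

\section{Epilogue}

The compatibility of $\kappa$ with the torus, which \cite{BH} uses for de-equivariantization, can be read off from the construction. Proposition \ref{graded} and its proof apply with the zero monoid in place of $S_\sigma$. This gives $\QCoh(B\TT)\simeq\Sp^M$, and it identifies pullback along $\pi\colon[X_\Sigma/\TT]\to B\TT$ with $E\mapsto(E\otimes A_\sigma)_\sigma$. By transitivity of extension of scalars, $\kappa_\sigma(E\otimes A_\sigma)\simeq i_!E*\omega_\sigma$, naturally in $\sigma$. Hence $\kappa\circ\pi^*\simeq i_!$ as symmetric monoidal functors.

Smoothness entered only in the choice of $m$ and $b$ in Proposition \ref{slide}. For an arbitrary complete fan, $\kappa$ is still a fully faithful symmetric monoidal functor into $\Shv_{\Lambda_\Sigma}(V)$, and its image is the one described in Proposition \ref{ff}.

\end{document}
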